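\documentclass[reqno,a4paper]{amsart}
\usepackage{times,mathrsfs,amssymb,amsmath,amsthm,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\mathscr{A}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rg}{\mathscr{G}}
\newcommand{\rk}{\mathscr{K}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\erg}{\mathrm{erg}}
\newcommand{\pf}[1][]{\medskip\noindent{\bf Proof#1: }}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

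\begin{document}

\title[Essential spectrum without Property A]{Ergodic localizations at infinity and\\ the essential spectrum without Property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgescu expressed the essential spectrum of a normal operator in the elliptic algebra of a metric measure space as the closure of the union of the spectra of its localizations at ultrafilters, assuming Property A and a lower volume bound. We remove both assumptions, the normality and the closure by also localizing at ergodic invariant measures at infinity. We determine the spaces on which the new localizations are needed, answer a question left open by Georgescu, and obtain a Fredholm criterion on $L^p$, $1<p<\infty$, which requires no amenability of the space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We study how the essential spectrum of an operator on a metric measure space $X$ can be recovered from the behavior of the operator at infinity. On $\R^d$ and $\Z^d$ it is given, for large classes of operators, by the spectra of the limits of translates \cite{RRS,LaS}. Georgescu \cite{Ge1} found a form of this principle which needs no translations. He attached to $X$ a $C^*$-algebra $\re$, the elliptic algebra, and to each ultrafilter $\vk$ at infinity an ideal $\re_{(\vk)}$. The image $\vk.T$ of $T$ in $\re/\re_{(\vk)}$ is the localization of $T$ at $\vk$. His main theorem assumes that $X$ has Yu's Property A \cite{Yu} and that the measure of the balls of radius $1/2$ is bounded below. It states that $\bigcap_\vk\re_{(\vk)}$ is the ideal $\rk$ of compact operators, so that
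\begin{equation}\label{eq:old}
\Sp_\ess(T)=\overline{\textstyle\bigcup_\vk\Sp(\vk.T)}\qquad\text{for normal }T\in\re.
\end{equation}
He asked whether $\bigcap_\vk\re_{(\vk)}=\rk$ remains true when $\re$ contains non-compact ghosts, that is, non-compact operators whose restrictions to distant balls tend to zero.

\subsection{}
Since then the closure and the normality have been removed in several settings. Lindner and Seidel \cite{LiS} did it for band-dominated operators on $\Z^d$; for $\R^d$ see \cite{Ge2}. The work closest to ours is that of \v{S}pakula and Willett \cite{SW}. On a discrete space of bounded geometry with Property A, they prove that a band-dominated operator on $\ell^p$, $1<p<\infty$, is Fredholm if and only if all its limit operators are invertible. Hagger and Seifert \cite{HS} treat metric measure spaces of bounded geometry under a version of Property A, and Zhang \cite{Zh} the extreme values of $p$.

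Property A cannot simply be dropped. A discrete space of bounded geometry without it carries a non-compact ghost \cite{RW}, and then the criterion fails on $\ell^2$ \cite{SW}. It may fail even for a graph Laplacian \cite{BDE}. The ideals of $\re$ for discrete spaces are studied in \cite{CW,WZ,BBE,GQW}, but we know of no earlier description of the essential spectrum by limit operators of some kind which is valid on all spaces.

\subsection{}
We give such a description. An ultrafilter records what is seen from a point which goes to infinity. We also record what is seen, on average, from a \emph{set} which goes to infinity. This leads to invariant measures $m$ at infinity, and each $T\in\re$ induces an operator $m.T$ on $L^2(m)$. On a discrete space, $m$ is a measure on the Stone-\v{C}ech boundary which is invariant under partial translations, and $T\mapsto m.T$ is its Koopman representation. We prove that
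\[
\Sp_\ess(T)=\textstyle\bigcup_\vk\Sp(\vk.T)\ \cup\ \bigcup_m\Sp(m.T)
\]
for every space on which $\re$ is defined and every $T\in\re$. Here $m$ runs over the \emph{ergodic} measures which do not annihilate all the ghosts. The second union is empty under the assumptions of \cite{Ge1}, and we characterize the spaces for which it is empty. We also show that $\bigcap_\vk\re_{(\vk)}$ is always the ghost ideal, so Georgescu's question has a negative answer on every space with a non-compact ghost. Finally, the ergodic measures alone give a Fredholm criterion on $L^p$ for $1<p<\infty$. Unlike \cite{SW}, we consider scalar-valued functions only.

\subsection{}
Property A allows one to cut an approximate eigenfunction $f$ into pieces of bounded diameter. We cut instead along the level sets of $\log|f|$. This is possible on any space, and it gives pieces of arbitrary diameter on which $|f|$ varies by a bounded factor. The estimate is similar to the commutator estimate of Rochberg and Weiss \cite{RoW}. Related passages from weights to sets are Maharam's skew product \cite{Ma} and Elek's theorem on uniform local amenability \cite{El}. To avoid the closure we cut at all scales simultaneously, an idea due to Lindner and Seidel \cite{LiS}. A limit of such pieces need not be ergodic, and we use Hopf's maximal inequality to find one ergodic measure which works at all scales. Lemma \ref{lm:transfer} rests on Day's convexity argument \cite{Day}. The link between norm attainment and spectral formulas without closure is known from \cite{Ex,NP}.

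\section{Main results}

Throughout, $(X,d)$ is a non-compact metric space whose closed balls $B_x(r)$ are compact, and $\mu$ is a Radon measure with support $X$ such that
\begin{equation}\label{eq:V}
V(r):=\sup_x\mu(B_x(r))<\infty\quad\text{for all }r>0.
\end{equation}
These are the standing assumptions of \cite{Ge1}, and we make no others. We write $\dd\mu(x)=\dd x$ and identify a bounded function with the operator of multiplication by it. For $F\subset X$ we set $F_{(r)}=\{x\mid d(x,F)\le r\}$ and $F^{(r)}=\{x\mid d(x,F^c)>r\}$. We always take $1<p<\infty$, and $p'$ is the conjugate exponent.

A \emph{kernel} is a bounded Borel function $k$ on $X^2$ which vanishes when $d(x,y)>d(k)$, for some number $d(k)>0$. Let $(Op(k)f)(x)=\int k(x,y)f(y)\dd y$. The Schur estimate on $L^p(X)$ is
\begin{equation}\label{eq:schur}
\|Op(k)\|\le\Big(\sup_x\int|k(x,y)|\dd y\Big)^{1/p'}\Big(\sup_y\int|k(x,y)|\dd x\Big)^{1/p}.
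\end{equation}
Let $\ra$ be the $*$-algebra of operators $S=\theta+Op(k)$, with $\theta\in L^\infty(X)$ and $k$ a kernel, and let $\ra^p$ be its norm closure on $L^p(X)$. Let $\re^p\subset\ra^p$ be the closure of the set of $Op(k)$ with $k$ uniformly continuous. The \emph{elliptic algebra} is $\re=\re^2$. It contains $\rk$. If $T\in\re^p$ and $K$ is compact, then $1_KT$ and $T1_K$ are compact. The \emph{ghost ideal} is
\[
\rg=\{T\in\re\mid\lim_{x\to\infty}\|T1_{B_x(r)}\|=0\ \text{ for all }r\}\supset\rk.
\]

Let $\delta(X)$ be the set of ultrafilters on $X$ containing no bounded set. For $\vk\in\delta(X)$, let $\co(\vk)$ be the filter of sets $F$ with $F^{(r)}\in\vk$ for all $r$. Following \cite{Ge1}, put
\[
\re_{(\vk)}=\{T\in\re\mid\inf_{F\in\co(\vk)}\|T1_F\|=0\},
\]
with $F$ measurable, and let $\vk.T$ be the class of $T$ modulo this ideal.

\begin{theorem}\label{th:ultra}
For all $\vk\in\delta(X)$ and $T\in\re$ we have
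\begin{equation}\label{eq:norm}
\|\vk.T\|=\sup_r\lim_{x\to\vk}\|T1_{B_x(r)}\|.
\end{equation}
In particular $\bigcap_{\vk\in\delta(X)}\re_{(\vk)}=\rg$.
\end{theorem}

Thus $\re_{(\vk)}$ always equals its ghost envelope $\rg_\vk$, the kernel of the right hand side of \eqref{eq:norm}. The strict inclusion mentioned in \cite{Ge1} can occur for the Fr\'echet filter, but not for ultrafilters.

We now define the new localizations. A \emph{coarse ideal} is a nonempty family $\ci$ of subsets of $X$ which is stable under subsets, finite unions and the operations $F\mapsto F_{(r)}$. We allow $X\in\ci$. Let $\cd_\ci$ be the space of $\varphi\in L^\infty(X)$ which vanish outside some set in $\ci$. It is stable under $\ra$.

\begin{definition}\label{df:m}
An \emph{invariant measure at infinity} is a nonzero positive linear form $m$ on some $\cd_\ci$ such that:
\begin{itemize}
\item[(M1)] $m(\varphi)=0$ if $\varphi$ has bounded support;
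\item[(M2)] $m\big(\int k(\cdot,y)\dd y\big)=m\big(\int k(x,\cdot)\dd x\big)$ if the kernel $k$ vanishes outside $F\times F$ for some $F\in\ci$.
\end{itemize}
\end{definition}

Condition (M2) is a mass transport principle, cf.\ \cite{AL}. We write $m(F)=m(1_F)$, and denote by $L^p(m)$ the separated completion of $\cd_\ci$ for $\|\varphi\|_m=m(|\varphi|^p)^{1/p}$. The Gelfand transform identifies $\cd_\ci$ with $C_c(\Omega)$ for an open subset $\Omega$ of the spectrum of $L^\infty(X)$. So $m$ is a Radon measure on $\Omega$, and $L^p(m)$ is an ordinary Lebesgue space with dual $L^{p'}(m)$.

We show in Section \ref{s:m} that the action of $\ra$ on $\cd_\ci$ extends to a contractive representation $S\mapsto m.S$ of $\ra^p$ on $L^p(m)$. For $p=2$ it is a $*$-representation which vanishes on $\rk$. We call $m$ \emph{ergodic} if this $*$-representation is irreducible, and denote by $\erg(X)$ the set of ergodic $m$.

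\begin{theorem}\label{th:fred}
Let $1<p<\infty$ and $T\in\re^p$. Then $1-T$ is Fredholm on $L^p(X)$ if and only if $1-m.T$ is invertible on $L^p(m)$ for every $m\in\erg(X)$.
\end{theorem}

No uniform bound on the inverses is required. For $p=2$ we can separate the contribution of the ultrafilters from that of the ghosts. Set
\[
\re_{(m)}=\{T\in\re\mid m.T=0\},\qquad
\gamma(X)=\{m\in\erg(X)\mid\rg\not\subset\re_{(m)}\}.
\]
For $\alpha\in\delta(X)\cup\gamma(X)$, the spectrum $\Sp(\alpha.T)$ is taken in $(\re+\C1)/\re_{(\alpha)}$. For $\alpha=m$ it is the spectrum of the operator $m.T$, with $0$ added if $1\notin\re$. We write $\|T\|_\ess$ for the norm modulo $\rk$. The following is our main theorem.

\begin{theorem}\label{th:main}
Let $\alpha$ run over $\delta(X)\cup\gamma(X)$. For every $T\in\re$ we have
\begin{equation}\label{eq:max}
\|T\|_\ess=\max_\alpha\|\alpha.T\|.
\end{equation}
Hence $\bigcap_\alpha\re_{(\alpha)}=\rk$ and $\re/\rk\hookrightarrow\prod_\alpha\re/\re_{(\alpha)}$. Moreover, for every $T\in\re$,
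\begin{equation}\label{eq:main}
\Sp_\ess(T)=\bigcup_{\vk\in\delta(X)}\Sp(\vk.T)\ \cup\bigcup_{m\in\gamma(X)}\Sp(m.T).
\end{equation}
The same formula holds for every observable affiliated to $\re$.
\end{theorem}

As in \cite{Ge1}, an observable $H$ affiliated to $\re$ is a morphism $\varphi\mapsto\varphi(H)$ from $C_0(\R)$ to $\re$, for instance a self-adjoint operator with resolvent in $\re$. Its spectrum is the closed set such that $\|\varphi(H)\|=\sup_{\Sp(H)}|\varphi|$ for all $\varphi$. Composition with the quotient maps defines $\Sp_\ess(H)$ and $\alpha.H$.

It remains to say when $\gamma(X)$ is empty. Call a nonempty set $Z\subset X$ \emph{thick} if there is $r>0$ such that distinct points of $Z$ are at distance $>4r$ and $a:=\inf_{z\in Z}\mu(B_z(r))>0$. A ball of radius $s$ then contains at most $V(r+s)/a$ points of $Z$, so $Z$ is a discrete space of bounded geometry. Such a space has \emph{Property A} if for all $R,\eps>0$ there are $s>0$ and unit vectors $\xi_z\ge0$ in $\ell^2(Z)$, supported in $B_z(s)$, with $\|\xi_z-\xi_{z'}\|<\eps$ whenever $d(z,z')\le R$.

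\begin{theorem}\label{th:A}
The following are equivalent:
\begin{itemize}
\item[(a)] every thick subset of $X$ has Property A;
\item[(b)] $\bigcap_{\vk\in\delta(X)}\re_{(\vk)}=\rk$;
\item[(c)] $\gamma(X)=\emptyset$;
\item[(d)] $\Sp_\ess(T)=\bigcup_{\vk\in\delta(X)}\Sp(\vk.T)$ for every $T\in\re$;
\item[(e)] \eqref{eq:old} holds for every self-adjoint $T\in\re$.
\end{itemize}
\end{theorem}

Property A for $X$ implies (a), see Remark \ref{re:A}, so Theorem \ref{th:main} contains the main theorem of \cite{Ge1}. For discrete spaces of bounded geometry, the equivalence of (a) and (d), stated for limit operators, is the theorem of \cite{SW}.

\section{Localizations at ultrafilters}

In this section $p=2$. The next lemma replaces the lower volume bound.

\begin{lemma}\label{lm:thick}
For each kernel $k$ and $\eps>0$ there are a thick set $Z$ and $\rho>0$ such that $Y=Z_{(\rho)}$ satisfies $\|Op(k)-1_YOp(k)1_Y\|\le\eps$.
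\end{lemma}
\pf Let $r=d(k)$ and $Y_0=\{x\mid\mu(B_x(r))\ge a\}$, with $a>0$ small. Let $Z$ be a maximal subset of $Y_0$ with mutual distances $>4r$, and let $\rho=4r$. Then $Y\supset Y_0$. By \eqref{eq:schur}, both $1_{Y^c}Op(k)$ and $Op(k)1_{Y^c}$ have norm at most $(aV(r))^{1/2}\sup|k|$. \qed

\medskip
For $S\in\ra^2$ put $N_\vk(S)=\sup_r\lim_{x\to\vk}\|S1_{B_x(r)}\|$.

\begin{lemma}\label{lm:N}
$N_\vk$ is a $C^*$-seminorm on $\ra^2$. Moreover $\re\ra^2\re\subset\re$.
\end{lemma}
\pf Clearly $N_\vk$ is a seminorm dominated by the norm. For $S=\theta+Op(k)$ we have $S1_{B_x(r)}=1_{B_x(r+d(k))}S1_{B_x(r)}$, so $N_\vk$ is submultiplicative on $\ra$, hence on $\ra^2$. From $\|S1_B\|^2\le\|S^*S1_B\|$ we get $N_\vk(S)^2\le N_\vk(S^*S)\le N_\vk(S^*)N_\vk(S)$. This gives $N_\vk(S^*)=N_\vk(S)$ and the $C^*$-identity.

If $k_1,k_2$ are uniformly continuous kernels, then $x\mapsto k_1(x,\cdot)$ and $y\mapsto k_2(\cdot,y)$ are bounded uniformly continuous maps into $L^2(X)$. So for $S\in\ra$ the operator $Op(k_1)SOp(k_2)$ has the uniformly continuous kernel $\langle\overline{k_1(x,\cdot)},Sk_2(\cdot,y)\rangle$. The second assertion follows by density. \qed

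\pf[ of Theorem \ref{th:ultra}] If $F\in\co(\vk)$, then $B_x(r)\subset F$ for $x\in F^{(r)}\in\vk$. Hence $N_\vk$ vanishes on $\re_{(\vk)}$. Conversely, let $T\in\re$ with $N_\vk(T)=0$. We claim that for all $r,\eps>0$ there is $A\in\vk$ such that the open set $U=\{x\mid d(x,A)<r\}$ satisfies $\|T1_U\|\le3\eps$.

By Lemma \ref{lm:thick} there is $T'=1_YOp(k)1_Y$ with $\|T-T'\|\le\eps$, where $Y=Z_{(\rho)}$ and $Z$ is thick. If $Z_{(\rho+r)}\notin\vk$, let $A$ be its complement; then $T'1_U=0$. Otherwise, use bounded geometry to split $Z$ into finitely many sets, each with mutual distances $>2(\rho+2r+d(k))$. One of them, $Z'$, satisfies $Z'_{(\rho+r)}\in\vk$. Put
\[
A=\{x\in Z'_{(\rho+r)}\mid\|T1_{B_x(2\rho+3r)}\|\le\eps\}\in\vk.
\]
The set $U$ is covered by the balls $B_z(\rho+2r)$ for which $z\in Z'$ and $B_z(\rho+r)$ meets $A$. Each of them lies in a ball $B_x(2\rho+3r)$ with $x\in A$. The corresponding operators $T'1_{B_z(\rho+2r)}$ thus have norm at most $2\eps$, and they have mutually orthogonal initial spaces and ranges. So $\|T'1_U\|\le2\eps$, which proves the claim.

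Apply the claim with $r=n$ and $2^{-n}\eps$, for $n\ge1$, to get $A_n$ and $U_n$. Let $F=\bigcup_nU_n$. Then $\|T1_F\|\le3\eps$, and $F\in\co(\vk)$ because $F^{(r)}\supset A_n$ for $n>r$. Thus $\re_{(\vk)}=\re\cap\ker N_\vk$. Now $N_\vk$ induces a $C^*$-norm on the $C^*$-algebra $\re/\re_{(\vk)}$, which must be the quotient norm. This is \eqref{eq:norm}. The last assertion holds because a function tends to zero at infinity if and only if it does so along every $\vk\in\delta(X)$. \qed

\begin{proposition}\label{pr:ghost}
$\rg=\rk$ if and only if every thick subset of $X$ has Property A.
\end{proposition}
\pf For sufficiency we adapt the truncation argument of \cite{CW,Ge1}. Let $T\in\rg$ and $\|T-Op(k)\|\le\eps$, and take $Z,\rho,Y$ from Lemma \ref{lm:thick}. Choose a Borel map $c:Y\to Z$ with $d(x,c(x))\le\rho$, and vectors $\xi_z$ as in the definition of Property A with $R=d(k)+2\rho$. For $z\in Z$ set $\phi_z(x)=\xi_{c(x)}(z)$ on $Y$ and $\phi_z=0$ elsewhere. Then $\sum_z\phi_z^2=1_Y$, so for any bounded $S$ the operator $\Psi(S)=\sum_z\phi_zS\phi_z$ satisfies
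\[
\|\Psi(S)\|\le\sup_z\|S1_{B_z(s+\rho)}\|.
\]
The kernel of $\Psi(Op(k))$ is $k(x,y)\langle\xi_{c(x)},\xi_{c(y)}\rangle$ on $Y^2$ and zero elsewhere. By \eqref{eq:schur} we can choose the $\xi_z$ so that $\|\Psi(Op(k))-1_YOp(k)1_Y\|\le\eps$, and then $\|T-\Psi(T)\|\le4\eps$. As $T$ is a ghost, $\Psi(T)1_{K^c}=\Psi(T1_{K^c})$ has norm at most $\eps$ for a large compact set $K$. So $\|T-T1_K\|\le5\eps$, and $T$ is compact.

Suppose now that a thick set $Z$, with radius $r$, does not have Property A. By the theorem of Roe and Willett \cite[Theorem 1.3]{RW}, there is a non-compact operator $T_0$ on $\ell^2(Z)$ which is a norm limit of band matrices and whose matrix entries tend to zero at infinity. Such operators form an ideal, so $\|T_0\delta_z\|^2=\langle\delta_z,T_0^*T_0\delta_z\rangle\to0$ as $z\to\infty$. Let $e_z$ be the function $(2-d(z,\cdot)/r)_+$ normalized in $L^2(X)$. The $e_z$ have disjoint supports, and they are uniformly bounded and uniformly Lipschitz because $Z$ is thick. So $J\delta_z=e_z$ defines an isometry, and $JbJ^*$ has a uniformly continuous kernel for each bounded band matrix $b$. Thus $T=JT_0J^*$ is a non-compact element of $\re$. It is a ghost because $\|T1_{B_x(s)}\|\le\sum_{z\in Z\cap B_x(s+2r)}\|T_0\delta_z\|$. \qed

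\begin{remark}\label{re:A}
Property A for $X$ is defined in \cite{Ge1} in the same way as for $Z$, by a Borel family of unit vectors $\phi(x)\in L^2(X)$ supported in $B_x(s)$. It passes to every thick set $Z$. Indeed, partition $X$ into Borel sets $X_v$, $v\in Z$, such that $v$ is a nearest point of $Z$ for each point of $X_v$. Then $\xi_z(v)=\|1_{X_v}\phi(z)\|$ defines a unit vector supported in $B_z(2s)$, and $\|\xi_z-\xi_{z'}\|\le\|\phi(z)-\phi(z')\|$.
\end{remark}

\section{Invariant measures at infinity}\label{s:m}

\subsection{The representation on $L^p(m)$}
Let $m$ be an invariant measure at infinity, defined on $\cd_\ci$. For a bounded operator $S$ on $L^p(X)$ put
\[
\nu(S)=\sup_{K\text{ compact}}\ \inf\{\|Sf\|\mid\|f\|=1,\ 1_Kf=0\}.
\]

\begin{lemma}\label{lm:transfer}
If $S\in\ra$ and $\varphi\in\cd_\ci$, then $\nu(S)\|\varphi\|_m\le\|S\varphi\|_m\le\|S\|\,\|\varphi\|_m$.
\end{lemma}
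\pf Let $S=\theta+Op(k)$ and let $K$ be compact. By (M1) we may assume $1_K\varphi=0$. Choose $F_0\in\ci$ outside which $\varphi$ vanishes. Put $F=(F_0)_{(d(k))}$ and $W=\{(x,y)\in F^2\mid d(x,y)\le d(k)\}$. For $\rho\in L^1(F)$ define $\nabla\rho\in L^1(W)$ by $\nabla\rho(x,y)=\rho(x)-\rho(y)$.

The positive form $m|L^\infty(F)$ is the weak$^*$ limit of a net of nonnegative functions $\rho_i\in L^1(F)$. Condition (M2) says that $\nabla\rho_i\to0$ weakly in $L^1(W)$. A convex set has the same weak and norm closures, so there is a sequence $\rho_n\ge0$ in $L^1(F)$ with
\[
\|\nabla\rho_n\|_{L^1}\to0,\qquad\int\rho_n|\varphi|^p\to\|\varphi\|_m^p,\qquad\int\rho_n|S\varphi|^p\to\|S\varphi\|_m^p.
\]
Let $f_n=\rho_n^{1/p}\varphi$. Then
\[
(Sf_n-\rho_n^{1/p}S\varphi)(x)=\int k(x,y)\varphi(y)\big(\rho_n(y)^{1/p}-\rho_n(x)^{1/p}\big)\dd y.
\]
H\"older's inequality and $|a^{1/p}-b^{1/p}|^p\le|a-b|$ give $\|Sf_n-\rho_n^{1/p}S\varphi\|^p\le C\|\nabla\rho_n\|_{L^1}$. So $\|f_n\|\to\|\varphi\|_m$ and $\|Sf_n\|\to\|S\varphi\|_m$. Since $1_Kf_n=0$, both inequalities follow. \qed

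\medskip
Thus $m.S$ is defined for all $S\in\ra^p$, and by continuity
\begin{equation}\label{eq:transfer}
\nu(S)\|\xi\|\le\|(m.S)\xi\|\le\|S\|\,\|\xi\|,\qquad\xi\in L^p(m).
\end{equation}
Applying (M2) to $\overline{\psi(x)}k(x,y)\varphi(y)$ shows that the adjoint of $m.S$ is the operator $m.S^*$ on $L^{p'}(m)$. By (M1), $m.1_K=0$ for compact $K$. Since $T1_K\to T$ in norm as $K$ increases if $T\in\rk$, we get $\rk\subset\re_{(m)}$.

\subsection{An ergodic theorem}
Let $w(x,y)=\sum_{r=1}^\infty2^{-r}V(r)^{-1}1_{B_x(r)}(y)$. This function is symmetric, $\int w(x,y)\dd y\le1$, and every kernel is dominated by a multiple of $w$. For a Borel set $F$ define
\[
(P_F\varphi)(x)=\varphi(x)+\int_Fw(x,y)\big(\varphi(y)-\varphi(x)\big)\dd y,\qquad x\in F.
\]
This is a positivity preserving contraction of both $L^1(F)$ and $L^\infty(F)$, and it fixes the constants. Functions on $F$ are extended by zero to $X$.

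\begin{lemma}\label{lm:erg}
Let $m$ be ergodic and let $F\in\ci$ be a Borel set with $m(F)>0$. Then for $u\in L^\infty(F)$,
\[
\frac1N\sum_{l=0}^{N-1}P_F^lu\to\frac{m(u)}{m(F)}1_F\quad\text{in }L^2(m).
\]
\end{lemma}
\pf Let $\mathcal H$ be the closure of $L^\infty(F)$ in $L^2(m)$, and let $e\in\mathcal H$ be the class of the function $1_F$. By truncating the series for $w$, we see that (M2) holds for the product of $w$ with any bounded Borel function on $F^2$. Hence for $\varphi\in L^\infty(F)$,
\[
\langle\varphi,(1-P_F)\varphi\rangle_m=\tfrac12\,m\Big(1_F\int_Fw(\cdot,y)|\varphi(\cdot)-\varphi(y)|^2\dd y\Big)\in\big[0,2\|\varphi\|_m^2\big].
\]
So $P_F$ induces a self-adjoint contraction of $\mathcal H$ which fixes $e$. By the mean ergodic theorem, it suffices to show that a fixed vector $\xi\perp e$ is zero.

Let $S=\theta+Op(k)\in\ra$ and $S_F=1_FS1_F$. Let $\sigma\in L^\infty(F)$ be the image of the function $1_F$ under $S_F$. For $\varphi\in L^\infty(F)$ and $x\in F$ we have
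\[
(S_F\varphi-\sigma\varphi)(x)=\int_Fk(x,y)(\varphi(y)-\varphi(x))\dd y.
\]
As $|k|\le Cw$, this gives $\|S_F\varphi-\sigma\varphi\|_m^2\le2C^2\langle\varphi,(1-P_F)\varphi\rangle_m$. Letting $\varphi\to\xi$ we get $(m.S_F)\xi=(m.\sigma)\xi$. Therefore, for $\psi\in L^\infty(F)$,
\[
|\langle\psi,(m.S)\xi\rangle|=|\langle\bar\sigma\psi,\xi\rangle|\le\|\psi\|_\infty\|\xi\|\,\|(m.S)e\|.
\]
By irreducibility, the operators $m.S$ are strongly dense in the bounded operators on $L^2(m)$. So we may replace $m.S$ in the outer terms by the orthogonal projection onto $\C\xi$. This gives $\langle\psi,\xi\rangle=0$ for all $\psi$, hence $\xi=0$. \qed

\section{Flat approximate eigenfunctions}

\subsection{Cutting along level sets}
Norms in this section are those of $L^p(X)$. For a Borel function $f$ and $I\subset\Z$ let
\[
\Lambda_I=\{x\mid f(x)\ne0,\ \lfloor\log|f(x)|\rfloor\in I\},\qquad\Lambda_i=\Lambda_{\{i\}}.
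\]

\begin{lemma}\label{lm:flat}
Let $S=1-Op(k)$ and $\eps>0$. There are an integer $L$ and numbers $C(s)$, $s>0$, with the following property. For each $f$ with $\|f\|=1$ there are a partition of $\Z$ into intervals $I$ with $L$ elements and Borel sets $E_I\subset\Lambda_I$ such that
\begin{equation}\label{eq:nbhd}
\mu\big((E_I)_{(s)}\big)\le C(s)\mu(\Lambda_I)\quad\text{for all }s,
\end{equation}
and such that the functions $g_I=1_{E_I}f$ satisfy
\begin{equation}\label{eq:flat}
\Big\|f-\sum_Ig_I\Big\|\le\|Sf\|+2\eps,\qquad
\Big(\sum_I\|Sg_I\|^p\Big)^{1/p}\le(1+\|S\|)(\|Sf\|+2\eps).
\end{equation}
\end{lemma}
\pf Let $r=d(k)$ and $M=1+V(r)\sup|k|$. The measure $\sigma_x=\delta_x+|k(x,y)|\dd y$ has mass at most $M$. The function $h(x)=(\int|f|^p\dd\sigma_x)^{1/p}$ satisfies $\|h\|^p\le M$. Define $H_I$ from $h$ as $\Lambda_I$ was defined from $f$, and put
\[
f_I=1_{\Lambda_I}f,\qquad R_I=Sf_I-1_{H_I}Sf.
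\]
Then $R_I(x)=0$ if $h(x)=0$, and in general
\[
|R_I(x)|\le\int|f(y)|\,|1_{\Lambda_I}(y)-1_{H_I}(x)|\dd\sigma_x(y).
\]
Let $\sum'$ denote the sum over \emph{all} intervals $I\subset\Z$ with $L$ elements. Two integers $i,i'$ are separated by at most $2|i-i'|$ of these intervals. So if $h(x)>0$ and $t=|f(y)|/h(x)>0$, then
\[
{\sum}'|1_{\Lambda_I}(y)-1_{H_I}(x)|^p\le2(1+|\log t|).
\]
Since $p>1$, there is a constant $c$ with $t(2+2|\log t|)^{1/p}\le c(1+t^p)$ for all $t>0$. Minkowski's inequality now gives
\[
\Big({\sum}'|R_I(x)|^p\Big)^{1/p}\le c\,h(x)\int\Big(1+\frac{|f(y)|^p}{h(x)^p}\Big)\dd\sigma_x(y)\le c(M+1)h(x).
\]
Thus $\sum'\|R_I\|^p\le c^p(M+1)^pM$. These intervals form $L$ partitions of $\Z$. If $L\ge c^p(M+1)^pM\eps^{-p}$, one of the partitions satisfies $\sum_I\|R_I\|^p\le\eps^p$. For this partition the $H_I$ are disjoint, so
\begin{equation}\label{eq:step1}
\Big(\sum_I\|Sf_I\|^p\Big)^{1/p}\le\|Sf\|+\eps.
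\end{equation}

Choose $a>0$ with $a^{1/p'}V(r)^{1/p}\sup|k|\le\eps$, and let
\[
E_I=\{x\in\Lambda_I\mid\mu(\Lambda_I\cap B_x(r))\ge a\},\qquad N_I=\Lambda_I\setminus E_I.
\]
For $x\in(E_I)_{(s)}$ we have $\mu(\Lambda_I\cap B_x(r+s+1))\ge a$. Integration in $x$ gives \eqref{eq:nbhd} with $C(s)=V(r+s+1)/a$. By \eqref{eq:schur}, $\|1_{N_I}Op(k)1_{\Lambda_I}\|\le\eps$. As $f_I-g_I=1_{N_I}Sf_I+1_{N_I}Op(k)f_I$, we get $\|f_I-g_I\|\le\|Sf_I\|+\eps\|f_I\|$. Together with \eqref{eq:step1} this gives both estimates in \eqref{eq:flat}. \qed

\subsection{Choice of a level for all scales}
Fix $T\in\re^p$ such that $S=1-T$ satisfies $\nu(S)=0$. For $j\ge1$ let $\eta_j=2^{-j-3}$, and choose $\eps_j\in(0,1)$ with $(4\eps_j(2+\|S\|))^p\le\eta_j^2$. Choose $S_j=1-Op(k_j)$ with $\|S-S_j\|\le\eps_j$, and set $r_j=d(k_j)$.

\begin{definition}\label{df:adm}
An \emph{admissible system} for $S$ consists of compact sets $K_n$, Borel sets $A_n\subset F_{j,n}\subset K_n$ and Borel functions $g_{j,n}$, for $1\le j\le n$, such that:
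\begin{itemize}
\item[(i)] $d(K_n,K_{n'})>2n$ if $n'<n$;
\item[(ii)] $\mu(A_n)>0$, and $\sup_n\mu((F_{j,n})_{(s)})/\mu(A_n)<\infty$ for all $j$ and $s$;
\item[(iii)] $\sup_n\|g_{j,n}\|_\infty<\infty$ for all $j$, $|g_{j,n}|\ge1$ on $A_n$, and $\{g_{j,n}\ne0\}_{(r_j)}\subset F_{j,n}$;
\item[(iv)] $u_{j,n}=|S_jg_{j,n}|^p-\eta_j|g_{j,n}|^p$ satisfies $\sum_{l=0}^{N-1}P_{F_{j,n}}^lu_{j,n}\le0$ a.e.\ on $A_n$ for all $N\ge1$.
\end{itemize}
\end{definition}

A system remains admissible if we pass to a subsequence in $n$, renumber, and discard the indices $j>n$. It also remains admissible if we replace each $A_n$ by a Borel subset of measure at least $q\mu(A_n)$, with $q>0$ fixed.

We shall use Hopf's maximal ergodic theorem \cite[Chapter 1]{Kr}: \emph{if $P$ is a positivity preserving contraction of an $L^1$ space, $u\in L^1$ is real, and $B=\{\sup_N\sum_{l=0}^{N-1}P^lu>0\}$, then $\int_Bu\ge0$.}

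\begin{lemma}\label{lm:adm}
There is an admissible system for $S$.
\end{lemma}
\pf We construct the objects of index $n$, given those of smaller index. As $\nu(S)=0$, there is a compactly supported $f$ with $\|f\|=1$ and $\|Sf\|\le\min_{j\le n}\eps_j$ which vanishes on any prescribed ball. We take the ball so large that $K_n=(\operatorname{supp}f)_{(r)}$, with $r=\max_{j\le n}r_j$, satisfies (i).

For each $j\le n$ we have $\|S_jf\|\le2\eps_j$. Lemma \ref{lm:flat}, applied to $S_j$ and $\eps_j$, gives constants $L_j$ and $C_j(s)$ independent of $n$, a partition $\Pi_j$ of $\Z$, and sets $E_I^j$ for $I\in\Pi_j$. The functions $g^j_I=1_{E^j_I}f$ satisfy
\[
\Big\|f-\sum_Ig^j_I\Big\|^p\le\eta_j,\qquad\sum_I\|S_jg^j_I\|^p\le\eta_j^2.
\]
Let $F^j_I=(E^j_I)_{(r_j)}$. Apply Hopf's theorem to $P_{F^j_I}$ and $u=|S_jg^j_I|^p-\eta_j|g^j_I|^p$. The resulting set $B^j_I$ satisfies $\eta_j\int_{B^j_I}|g^j_I|^p\le\|S_jg^j_I\|^p$.

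Let $x\in\Lambda_i$ with $i\in I\in\Pi_j$. Call $x$ \emph{bad at scale $j$} if one of the following holds:
\[
x\notin E^j_I,\qquad x\in E^j_I\cap B^j_I,\qquad\int_{\Lambda_i}|f|^p<\frac{\eta_j}{L_j}\int_{\Lambda_I}|f|^p.
\]
For the probability measure $|f|^p\dd x$, each of these three events has probability at most $\eta_j$. For the first two this follows from the estimates above, and for the third from the fact that $I$ has $L_j$ elements. Since $3\sum_j\eta_j<1/2$, there is an $i$ such that the set $A_n$ of points of $\Lambda_i$ which are bad at no scale $j\le n$ satisfies
\[
\int_{A_n}|f|^p\ge\frac12\int_{\Lambda_i}|f|^p>0.
\]
For $j\le n$, let $I\in\Pi_j$ be the interval containing $i$, and put $F_{j,n}=F^j_I$ and $g_{j,n}=e^{-i}g^j_I$. Then $|g_{j,n}|\le e^{L_j}$, and (iii) and (iv) hold because $A_n\subset\Lambda_i\cap E^j_I\setminus B^j_I$. Finally,
\[
e^{p(i-L_j)}\mu(\Lambda_I)\le\int_{\Lambda_I}|f|^p\le\frac{2L_j}{\eta_j}\int_{A_n}|f|^p\le\frac{2L_j}{\eta_j}e^{p(i+1)}\mu(A_n).
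\]
So $\mu(\Lambda_I)/\mu(A_n)$ is bounded in terms of $j$ only, and (ii) follows from \eqref{eq:nbhd}. \qed

\section{Ergodic localizations}

\begin{proposition}\label{pr:erg}
Consider an admissible system for $S$, and let $A=\bigcup_nA_n$. There is $m\in\erg(X)$ whose domain contains $1_A$, such that $m(A)>0$ and $m.S$ is not bounded below on $L^p(m)$.
\end{proposition}
\pf Put $F_j=\bigcup_{n\ge j}F_{j,n}$ and $D_l=(F_1\cup\dots\cup F_l)_{(l)}$. The subsets of the sets $D_l$ form a coarse ideal $\ci$, and $A\subset F_1\in\ci$.

\emph{Step 1: an invariant measure.} Let $X_n=(K_n)_{(n)}$. By (i), the $X_n$ leave every bounded set, and
\[
D_l\cap X_n=\textstyle\bigcup_{j\le l}(F_{j,n})_{(l)}\subset(K_n)_{(l)}\qquad\text{for }n\ge l.
\]
Fix a free ultrafilter $\omega$ on the positive integers. By (ii),
\[
m_0(\varphi)=\lim_{n\to\omega}\frac1{\mu(A_n)}\int_{X_n}\varphi
\]
is finite for $\varphi\in\cd_\ci$. It satisfies (M1), and $m_0(A)=1$. Suppose that $k$ vanishes outside $D_l\times D_l$, that $n\ge l+d(k)$, and that $k(x,y)\neq0$. Then $x\in X_n$ if and only if $y\in X_n$. So Fubini's theorem gives (M2).

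\emph{Step 2: an ergodic measure.} Choose $c_l>0$ such that $\Phi(m)=\sum_lc_lm(D_l)$ satisfies $\Phi(m_0)\le1$. Let $\mathcal M$ be the set of positive forms $m$ on $\cd_\ci$ which satisfy (M1), (M2) and $\Phi(m)\le1$. It is convex, and compact for pointwise convergence. By the Krein-Milman theorem, the continuous linear function $m\mapsto m(A)$ attains its maximum at an extreme point $m$ of $\mathcal M$. In particular $m(A)\ge1$.

Let $Q\ne0,1$ be an orthogonal projection on $L^2(m)$ commuting with the representation of $\ra$. For $\varphi\in\cd_\ci$ set $m_Q(\varphi)=\langle1_{D_l},Q\varphi\rangle_m$, which is independent of $l$ for large $l$. Then $m_Q(\bar\psi\varphi)=\langle\psi,Q\varphi\rangle_m$. So $0\le m_Q\le m$, and $m_Q$ is nonzero and satisfies (M1). It satisfies (M2) because
\[
\langle1_{D_l},Q\,Op(k)1_{D_l}\rangle_m=\langle Op(k)^*1_{D_l},Q1_{D_l}\rangle_m.
\]
The same holds for $m_{1-Q}=m-m_Q$. With $t=\Phi(m_Q)/\Phi(m)\in(0,1)$, the form $m$ is a proper convex combination of $m_Q/t$ and $m_{1-Q}/(1-t)$, both in $\mathcal M$. Hence $m_Q=tm$ and $Q=t$, which is impossible. So $m$ is ergodic.

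\emph{Step 3: approximate eigenfunctions.} Let $g_j=\sum_{n\ge j}g_{j,n}$ and $u_j=|S_jg_j|^p-\eta_j|g_j|^p$. By (iii), both are in $L^\infty(F_j)$, and $u_j=u_{j,n}$ on $F_{j,n}$. By (i), $\int_{F_j\setminus F_{j,n}}w(x,y)\dd y\le4^{-n}$ for $x\in F_{j,n}$. Induction on $l$ then gives
\[
\big|P_{F_j}^lu_j-P_{F_{j,n}}^lu_{j,n}\big|\le2l\,4^{-n}\|u_j\|_\infty\quad\text{a.e.\ on }F_{j,n}.
\]
With (iv) and (M1) this implies $m\big(1_A\sum_{l=0}^{N-1}P_{F_j}^lu_j\big)\le0$ for every $N$. The set $A\setminus F_j$ is bounded, so $m(A\cap F_j)=m(A)>0$. Dividing by $N$ and using Lemma \ref{lm:erg}, we get $m(u_j)\le0$, that is, $\|S_jg_j\|_m^p\le\eta_j\|g_j\|_m^p$. By (iii) and (M1), $\|g_j\|_m^p\ge m(A)>0$. By \eqref{eq:transfer},
\[
\|(m.S)g_j\|_m\le(\eps_j+\eta_j^{1/p})\|g_j\|_m,
\]
and the factor on the right tends to zero. \qed

\begin{lemma}\label{lm:fred}
If $T\in\re^p$, then $S=1-T$ is Fredholm if and only if $\nu(S)>0$ and $\nu(S^*)>0$.
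\end{lemma}
\pf Since $T^*\in\re^{p'}$, it suffices to show that $\nu(S)>0$ if and only if $S$ has closed range and finite dimensional kernel. The latter property is equivalent to an estimate $\|f\|\le C(\|Sf\|+\|Rf\|)$ with $R$ compact. Such an estimate gives $\nu(S)>0$, because $\|R1_{K^c}\|\to0$ as $K$ increases. Conversely, if $\nu(S)>0$ there is a compact set $K$ with $\|1_{K^c}f\|\le C\|S1_{K^c}f\|$ for all $f$. Then $\|f\|\le C'(\|Sf\|+\|1_Kf\|)$. Finally $\|1_Kf\|\le\|Sf\|+\|1_KTf\|$, and $1_KT$ is compact. \qed

\pf[ of Theorem \ref{th:fred}] Let $S=1-T$. If $S$ is Fredholm, then $m.S$ and its adjoint are bounded below by Lemma \ref{lm:fred} and \eqref{eq:transfer}, so $m.S$ is invertible. If $S$ is not Fredholm, then $\nu(S)=0$ or $\nu(S^*)=0$. Lemma \ref{lm:adm} and Proposition \ref{pr:erg}, with exponent $p$ or $p'$, give an ergodic $m$ such that $m.S$ or its adjoint is not bounded below. \qed

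\pf[ of Theorem \ref{th:main}] Each $\re_{(\alpha)}$ contains $\rk$, so $\|\alpha.T\|\le\|T\|_\ess$ and $\Sp(\alpha.T)\subset\Sp_\ess(T)$. To prove \eqref{eq:max} we may assume that $T$ is not compact. Replacing $T$ by a multiple of $T^*T$, we may then assume $T\ge0$ and $\|T\|_\ess=1$. By Lemma \ref{lm:fred}, $\nu(1-T)=0$, so there is an admissible system for $1-T$.

The function $t_r(x)=\|T1_{B_x(r)}\|$ is nondecreasing in $r$. It is upper semicontinuous in $x$, hence Borel, because the compactness of $T1_{B_x(r+1)}$ gives $t_{r+\eps}(x)\to t_r(x)$ as $\eps\downarrow0$. For $0<c<1$ put
\[
q(c,r)=\limsup_{n\to\infty}\frac{\mu(\{x\in A_n\mid t_r(x)\le c\})}{\mu(A_n)}.
\]

\emph{Case 1: $\inf_rq(c,r)=0$ for every $c$.} Choose $s_j$ with $q(1-2^{-j},s_j)<2^{-j}$. For each $J$ there are then $n\ge J$ and $x_J\in A_n$ such that $t_{s_j}(x_J)>1-2^{-j}$ for all $j\le J$. We have $x_J\to\infty$, so some $\vk\in\delta(X)$ contains all the tails of this sequence. By \eqref{eq:norm}, $\|\vk.T\|=1$.

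\emph{Case 2: $\inf_rq(c,r)>0$ for some $c$.} By passing to a subsequence and shrinking the $A_n$, we obtain an admissible system with $t_n\le c$ on $A_n$ for all $n$. Let $A$ and $m$ be as in Proposition \ref{pr:erg} for this system. Then $1\in\Sp(m.T)$, so $\|m.T\|=1$. It remains to show that $m\in\gamma(X)$.

The operator $R=(T-c)_+$ belongs to $\re$, and $m.R\ne0$. If $A\in\vk\in\delta(X)$, then $\|\vk.T\|\le c$ by \eqref{eq:norm}, so $\vk.R=0$. Consequently, for every $r$,
\begin{equation}\label{eq:alongA}
\|R1_{B_y(r)}\|\to0\quad\text{as }y\to\infty\text{ in }A.
\end{equation}
The projection $m.1_A$ is nonzero and $m$ is ergodic. So there is $S'=\theta+Op(k)\in\ra$ such that $W=RS'1_A\in\ra^2$ satisfies $m.W\ne0$. If $B_x(r)$ does not meet $A$, then $W1_{B_x(r)}=0$. If it contains a point $y\in A$, then
\[
\|W1_{B_x(r)}\|\le\|S'\|\,\|R1_{B_y(2r+d(k))}\|.
\]
By \eqref{eq:alongA}, $N_\vk(W)=0$ for all $\vk\in\delta(X)$. Lemma \ref{lm:N} shows that $WW^*\in\re$ and that $N_\vk(WW^*)=0$ for all $\vk$. So $WW^*$ is a ghost with $m.(WW^*)\ne0$. This completes the proof of \eqref{eq:max}, from which the assertions on the ideals follow.

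Now let $T\in\re$ be arbitrary and $\lambda\in\Sp_\ess(T)$. If $\lambda=0$ and $1\notin\re$, then $\lambda$ belongs to every $\Sp(\alpha.T)$. Otherwise, let $B$ be one of the operators $(T-\lambda)^*(T-\lambda)$ and $(T-\lambda)(T-\lambda)^*$, chosen so that $0\in\Sp_\ess(B)$. Put $\varphi(t)=(1-t/a)_+$ for $t\ge0$, where $a=|\lambda|^2$ if $\lambda\ne0$ and $a=1$ if $\lambda=0$. Then $\varphi(B)\in\re$ and $\|\varphi(B)\|_\ess=1$. By \eqref{eq:max}, $\|\varphi(\alpha.B)\|=1$ for some $\alpha$. Hence $0\in\Sp(\alpha.B)$, and so $\lambda\in\Sp(\alpha.T)$. For an observable $H$ and $\lambda\in\Sp_\ess(H)$, apply \eqref{eq:max} in the same way to $\varphi(H)$ with $\varphi(t)=(1-|t-\lambda|)_+$. \qed

\pf[ of Theorem \ref{th:A}] By Theorem \ref{th:ultra}, (b) means $\rg=\rk$, which is equivalent to (a) by Proposition \ref{pr:ghost}. It implies (c) because $\rk\subset\re_{(m)}$. Theorem \ref{th:main} shows that (c) implies (d), and (d) clearly implies (e). Finally, if (e) holds and $T\in\rg$, then $\Sp_\ess(T^*T)=\{0\}$, so $T$ is compact. \qed

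\section{Discrete spaces}

Let $X$ be a discrete space of bounded geometry with integer distances, and let $\mu$ be the counting measure. Then $\re^p=\ra^p$ is the unital algebra of band-dominated operators on $\ell^p(X)$. A band matrix is a finite sum of weighted partial translations, so (M2) means that $m$ is invariant under partial translations. Theorem \ref{th:fred}, applied to $1+\lambda-T$, gives
\[
\Sp_\ess(T)=\bigcup_{m\in\erg(X)}\Sp\big(m.T\text{ on }L^p(m)\big)
\]
for every band-dominated $T$ on $\ell^p(X)$, whether or not $X$ has Property A. Two examples show what the measures add to the ultrafilters.

\begin{example}\label{ex:exp}
Let $X$ be the coarse disjoint union of an expander sequence of $q$-regular graphs $X_n$, $q\ge3$, whose girths tend to infinity. Let $T$ be the adjacency operator. Distant balls are trees, so $\|\vk.T\|=2\sqrt{q-1}$ for all $\vk$ by \eqref{eq:norm}. Yet $q\in\Sp_\ess(T)$. For a free ultrafilter $\omega$, the formula $m(\varphi)=\lim_{n\to\omega}|X_n|^{-1}\sum_{x\in X_n}\varphi(x)$ defines an invariant measure at infinity on $\ell^\infty(X)$. The constant function $1$ is an eigenvector of $m.T$ with the missing eigenvalue $q$.

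The projection $\pi$ onto the functions which are constant on each $X_n$ is a norm limit of polynomials in $T$; it is the ghost projection of \cite{HLS}. Its image $m.\pi$ is the rank one projection onto the cyclic vector $1$. Hence $m$ is ergodic and belongs to $\gamma(X)$.
\end{example}

\begin{example}
Following Wang \cite{Wa}, let $X$ be the coarse disjoint union of infinitely many copies of each $X_n$. Define $\pi$ as before, and let $T$ be equal to $(1-1/n)\pi$ on the copies of $X_n$. By \eqref{eq:norm}, $\|\vk.T\|=1-1/n$ if $\vk$ contains the union of the copies of $X_n$, and $\vk.T=0$ if there is no such $n$. So $\bigcup_\vk\Sp(\vk.T)$ contains all the points $1-1/n$, but not their limit $1$. Thus the first union in \eqref{eq:main} need not be closed; by Theorem \ref{th:main}, its missing limit points always belong to the second.
\end{example}

\end{document}
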